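\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}

\title[The Sharp Range of Self-Improvement]{The Sharp Range of Self-Improvement for Nonlocal Double Phase Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponents for which bounded weak solutions of nonlocal double phase equations gain integrability and differentiability. For phases $(s,p)$ and $(t,q)$ with $1<p\le q$, and modulating coefficients of H\"older order $\alpha\ge0$, the gain always occurs if and only if
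\[
tq\le sp+\alpha+(q-p)\frac{(sp-n)_+}{p-1}.
\]
Earlier self-improvement theorems for these equations required $p\ge2$ and $tq\le sp$. The right-hand side may lie in any $L^\ell$ with $\ell>1$, and unbounded solutions are also treated when $tq<sp+\alpha$. The proof is a hole-filling argument in the interaction distance $|x-y|$. Outside the stated range we construct bounded minimizers that have no higher Sobolev regularity.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Sobolev regularity of weak solutions of
\begin{equation}\label{eq:main}
\cL u=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and $\cL$ is the nonlocal double phase operator
\[
\cL u(x):=2\,\mathrm{P.V.}\int_{\R^n}\left(\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^{q-2}}{|x-y|^{n+tq}}\right)(u(x)-u(y))\dd y .
\]
Our standing assumptions are $n\ge1$, $1<p\le q<\infty$ and $s,t\in(0,1)$. No order between $s$ and $t$ is imposed.

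The local model for $\cL$ is the Euler--Lagrange operator of $\int(|\nabla u|^p+a(x)|\nabla u|^q)\dd x$ with $0\le a\in C^{0,\alpha}$. Colombo and Mingione \cite{CM} proved that bounded minimizers are regular when $q\le p+\alpha$. The examples in \cite{Zh,FMM,BDS1,BDS2} show that a restriction of this kind is needed; those of \cite{BDS2} have no higher integrability at all. For $p>n$, H\"ast\"o and Ok \cite{HO} recently proved the density of smooth functions in the sharp range $q\le p+\alpha\frac{p-1}{n-1}$.

Kuusi, Mingione and Sire \cite{KMS} discovered that solutions of nonlocal equations with measurable kernels improve in differentiability as well as in integrability. Other approaches are in \cite{Sch,ABES}, and Lee and Song \cite{LS} reached the subquadratic fractional $p$-Laplacian. The operator $\cL$ was introduced by De Filippis and Palatucci \cite{DP}. Scott and Mengesha \cite[Theorem 1.2]{SM} proved self-improvement for bounded solutions on $\R^n$, $n\ge2$, with bounded measurable $a$, assuming
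\begin{equation}\label{eq:SM}
2\le p\le q,\qquad t\le s,\qquad \frac{p-1}{p}\le\frac{tq}{sp}\le1,\qquad sp<n,\qquad f\in L^{p_*+\delta_0}_{\loc}.
\end{equation}
Here $p_*$ is the H\"older conjugate of $p^*=np/(n-sp)$ and $\delta_0>0$. Byun, Kim and Kumar \cite[Theorem 1.1]{BKK} extended this to local solutions under the conditions $2\le p\le q$ and $tq\le sp$. In both results the second phase of a bounded solution is dominated pointwise by the first near the diagonal.

This domination is lost when $tq>sp$, and we know of no self-improvement theorem in that regime. For $a\in C^{0,\alpha}$ and $tq\le sp+\alpha$, Byun, Ok and Song \cite{BOS} proved H\"older continuity; see also \cite{FZ} for gradient regularity of viscosity solutions with Lipschitz $a$. In the negative direction, Balci \cite{Ba} constructed Lavrentiev gaps.

We assume that $a$ is Borel measurable and that, for some $M\ge1$ and $\alpha\ge0$,
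\begin{gather}
0\le a(x,y)=a(y,x)\le M\qquad\text{for }x,y\in\R^n,\tag{A1}\label{A1}\\
a(x,y)\le M\big(a(x,z)+|x-y|^\alpha+|x-z|^\alpha\big)\qquad\text{for }x\in\Omega,\ y,z\in\Omega\setminus\{x\}.\tag{A2}\label{A2}
\end{gather}
For $\alpha=0$, \eqref{A2} follows from \eqref{A1}, so merely measurable coefficients are included. For $0<\alpha\le1$ it holds if $a\in C^{0,\alpha}$. It is modeled on the class of weights in \cite{BCDM}, and also makes sense for $\alpha>1$. The condition on the exponents is
\begin{equation}
tq\le sp+\alpha+(q-p)\gamma_*,\qquad\text{where}\quad\gamma_*:=\frac{(sp-n)_+}{p-1}\in[0,s).\tag{A3}\label{A3}
\end{equation}
When $sp\le n$ this reads $tq\le sp+\alpha$.

We write $\rho:=|x-y|$, $Dv:=v(x)-v(y)$ and $\mathrm d\mu:=\rho^{-n}\dd x\dd y$. Suppressing the variables $(x,y)$, we put
\[
\Phi(\xi):=\frac{|\xi|^p}{\rho^{sp}}+a\frac{|\xi|^q}{\rho^{tq}},\qquad
\phi(\xi):=\frac{\Phi(\xi)}{\xi},\qquad \phi(0):=0 .
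\]
The form associated with $\cL$ and the energy density are then
\[
\cE(u,\varphi):=\int_{\R^{2n}}\phi(Du)\,D\varphi\dd\mu,\qquad
P(x,y,u):=\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}} .
\]

\begin{definition}\label{def:sol}
A measurable function $u:\R^n\to\R$ is a \emph{weak solution} of \eqref{eq:main} if $u\in L^q_{\loc}(\Omega)$, $P(\cdot,\cdot,u)\in L^1_{\loc}(\Omega\times\Omega)$,
\begin{equation}\label{eq:tail}
\int_{\R^n}\left(\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}+\frac{|u(y)|^{q-1}}{(1+|y|)^{n+tq}}\right)\dd y<\infty,
\end{equation}
and $\cE(u,\varphi)=\int f\varphi\dd x$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}. Let $f\in L^\ell_{\loc}(\Omega)$ for some $\ell\in(1,\infty)$, and let $u$ be a weak solution of \eqref{eq:main}. Suppose that one of the following holds:
\begin{itemize}
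\item[(a)] $u\in L^\infty_{\loc}(\Omega)$ and \eqref{A3} is satisfied (in this case we set $m:=\infty$);
\item[(b)] $u\in L^m_{\loc}(\Omega)$ for some finite $m>\max\{q,\ell'\}$, and $tq<sp+\alpha$.
\end{itemize}
Then for every open $\Omega'\Subset\Omega$ there is $\varepsilon_0>0$ such that, for all $\tau\in(0,\varepsilon_0)$,
\[
P(\cdot,\cdot,u)\in L^{1+\tau}_{\loc}(\Omega'\times\Omega')
\qquad\text{and}\qquad
u\in W^{s+\frac{n\tau}{p(1+\tau)},\,p(1+\tau)}_{\loc}(\Omega').
\]
The number $\varepsilon_0$ depends only on $\data:=(n,p,q,s,t,\alpha,M,\ell,m)$, unless equality holds in \eqref{A3}. In that event it also depends on an upper bound for the finite quantity $\operatorname{ess\,sup}_{\Omega'\times\Omega'}\rho^{-\gamma_*}|Du|$, which is the oscillation of $u$ on $\Omega'$ if $sp\le n$.
\end{theorem}

Condition \eqref{A3} cannot be weakened for any choice of the parameters.

\begin{theorem}\label{thm:sharp}
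Suppose that \eqref{A3} fails. Then there are a ball $\Omega$, a coefficient $a$ satisfying \eqref{A1} and \eqref{A2} for some $M$, and a weak solution $u\in W^{s,p}(\R^n)\cap L^\infty(\R^n)$ of $\cL u=0$ in $\Omega$, such that
\[
u\notin W^{\tilde s,\tilde p}_{\loc}(\Omega)\qquad\text{whenever}\quad s\le\tilde s<1,\quad p\le\tilde p<\infty,\quad(\tilde s,\tilde p)\ne(s,p).
\]
In particular $P(\cdot,\cdot,u)\notin L^{1+\tau}_{\loc}(\Omega\times\Omega)$ for every $\tau>0$. If $0<\alpha\le1$, then $a\in C^{0,\alpha}(\R^{2n})$.
\end{theorem}

\begin{remark}
The case $\alpha=0$ of Theorem \ref{thm:main}(a) already contains \cite[Theorem 1.2]{SM} and the regularity assertion of \cite[Theorem 1.1]{BKK}. It extends them to all $p>1$, and lowers the integrability threshold for $f$ in \eqref{eq:SM} from $p_*$ to $1$. The threshold in \eqref{A3} is the one beyond which Balci \cite{Ba} found a Lavrentiev gap (for $n\ge2$ and $s\le t$). She suggested that it might govern density and regularity when $sp>n$. Theorems \ref{thm:main} and \ref{thm:test} confirm this for interior self-improvement and interior approximation. We make no claim about unbounded solutions when $tq=sp+\alpha$.
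\end{remark}

\subsection{Strategy of Proof}

The proofs in \cite{KMS,SM,BKK} combine reverse H\"older inequalities on balls with a level set decomposition of $\R^{2n}$. We decompose the energy according to the size of $|x-y|$ instead. Let $e_j$ be the local energy carried by the pairs with $|x-y|\approx4^{-j}$. We test the equation with a cutoff of $u-u_r$, where $u_r$ is a mollification at scale $r\approx4^{-j}$. On pairs with $|x-y|\ll r$ this function has almost the same increments as $u$, while on pairs with $|x-y|\gg r$ it carries little energy. The outcome is
\[
\sum_{i>j}e_i\le C\sum_{i\le j}\theta^{j-i}e_i+\text{a geometrically small error},\qquad\theta<1 .
\]
In the spirit of Widman's hole filling \cite{Wi}, this forces $e_j$ to decay geometrically. That decay is the gain in differentiability, and the gain in integrability follows from it.

The coefficient is compared across scales by trading a modulus of continuity of $u$ against the gap between the phases, as in \cite{CM,BCM,BOS}. To justify the test functions we truncate before mollifying, following \cite{BGS}. For $sp>n$ we use a nonlocal version of the flattening of H\"ast\"o and Ok \cite{HO}. The idea of excising a set of values, and the local form of the exponent $\gamma_*$, come from that paper.

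\subsection{Consequences and Generalizations}

No smoothness of the kernels is used, and we prove Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:general}
Let $b(x,y)$ be measurable and symmetric, with $M^{-1}\le b\le M$. Theorem \ref{thm:main} remains true if $\cE(u,\varphi)$ is replaced by $\int_{\R^{2n}}b\,\phi(Du)D\varphi\dd\mu$ in Definition \ref{def:sol}.
\end{theorem}

This covers the forms $\iint\big(K_{sp}\phi_p(Du)+aK_{tq}\phi_q(Du)\big)D\varphi\dd x\dd y$ of \cite{SM}, in which $K_{sp}\simeq\rho^{-n-sp}$, $K_{tq}\simeq\rho^{-n-tq}$, and $\phi_r(\xi)$ is comparable to $|\xi|^{r-2}\xi$. Indeed, for a given solution the expression in parentheses is $\rho^{-n}\phi(Du)$ times a function lying between two positive constants. That function can be symmetrized, because $\phi(Du)D\varphi$ is symmetric. The same applies to kernels depending on $u$, as in \cite{BKK}.

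By the Sobolev embedding we may take $m=p^*$ in case (b), and so dispense with any a priori bound.

\begin{corollary}
Assume \eqref{A1}, \eqref{A2}, $sp<n$, $q<p^*$, $tq<sp+\alpha$ and $f\in L^{p_*+\delta_0}_{\loc}(\Omega)$ with $\delta_0>0$. Then the conclusion of Theorem \ref{thm:main} holds for every weak solution, with $\varepsilon_0$ independent of the solution.
\end{corollary}

\subsection{A Gehring Lemma for Sequences}

The role of the fractional Gehring lemma of \cite{KMS} is played by the following elementary statement.

\begin{lemma}\label{lem:seq}
Let $(e_i)_{i\ge0}$ be nonnegative and summable, let $\theta\in(0,1)$, and let $C_0\ge1$ and $F\ge0$. Suppose that
\[
\sum_{i>j}e_i\le C_0\sum_{i=0}^j\theta^{j-i}e_i+F\theta^j\qquad\text{for all }j\ge j_0 .
\]
Then, with $\Theta:=1-\frac{1-\theta}{1+C_0}<1$,
\[
\sum_{i>j}e_i\le\Theta^{j-j_0}\Big(F+\sum_{i\ge0}e_i\Big)\qquad\text{for all }j\ge j_0 .
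\]
\end{lemma}

Section \ref{sec:prelim} contains the mollification estimates and identifies the admissible test functions. Section \ref{sec:cacc} gives a Caccioppoli inequality for truncations, and Section \ref{sec:reverse} the inequality between scales. Lemma \ref{lem:seq} and Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:gehring}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:gehring} the hypotheses of Theorem \ref{thm:general} are in force. Note that \eqref{A3} holds in case (b) as well. Set
\[
\nu:=\max\{q,\ell'\},\qquad\text{so that}\quad p\le q\le\nu<m .
\]
We fix a ball $B:=B_{4R}(x_0)$ with $R\le1/16$ and $2B\Subset\Omega$, where $\lambda B$ denotes the concentric dilate. Balls $B_r$ are centered at $x_0$. We write
\[
\cB:=B\times B,\qquad E(v):=\int_{\cB}\Phi(Dv)\dd\mu,\qquad [v]_{W^{s,p}(U)}^p:=\int_{U\times U}\frac{|Dv|^p}{\rho^{sp}}\dd\mu .
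\]
Observe that $\rho\le1$ on $\cB$. Constants $C$ depend only on $\data$. Constants $C_*$ may also depend on $u$, $f$ and $B$, but never on a scale or a truncation. This section and Theorem \ref{thm:cacc} use only $R\le1/8$ and $B\Subset\Omega$, so they apply equally with $2B$ in place of $B$.

The function $\Phi$ is increasing in $|\xi|$ and satisfies $\Phi(c\xi)\le c^q\Phi(\xi)$ for $c\ge1$. Hence $\Phi(\xi+\zeta)\le2^q(\Phi(\xi)+\Phi(\zeta))$. By separating the cases $|\zeta|\le\delta|\xi|$ and $|\xi|<|\zeta|/\delta$ we obtain Young's inequality
\begin{equation}\label{eq:young}
|\phi(\xi)|\,|\zeta|\le\delta\,\Phi(\xi)+\delta^{1-q}\,\Phi(\zeta),\qquad0<\delta\le1 .
\end{equation}

The interactions with $\R^n\setminus B$ can be moved to the right-hand side. For $\varphi\in C_c^\infty(B_{3R})$,
\begin{equation}\label{eq:local}
\int_{\cB}b\,\phi(Du)D\varphi\dd\mu=\int_{B_{3R}}g\varphi\dd x,\qquad g(x):=f(x)-2\int_{\R^n\setminus B}b\,\phi(Du)\frac{\mathrm dy}{\rho^n}.
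\end{equation}
For $x\in B_{3R}$ and $y\notin B$ we have $1+|y|\le C_*\rho$. So \eqref{eq:tail} gives $|g|\le|f|+C_*(1+|u|^{q-1})$, and therefore $g\in L^{\nu'}(B_{3R})$.

For a measurable set $A\subset\R$ we define the truncation
\[
T_Av(x):=\int_0^{v(x)}\mathbf 1_A(\lambda)\dd\lambda .
\]
Then $|T_Av|\le\min\{|v|,|A|\}$ and $v-T_Av=T_{\R\setminus A}v$. Moreover, $DT_Av$ lies between $0$ and $Dv$.

We recall the fractional Morrey inequality (\cite[Theorem 8.2]{DPV}, combined with the Poincar\'e inequality and scaling). If $sp>n$ and $U$ is a ball, every $v\in W^{s,p}(U)$ has a continuous representative, which we always use, and
\begin{equation}\label{eq:morrey}
|Dv|^p\le C\rho^{sp-n}[v]^p_{W^{s,p}(U)}\qquad\text{on }U\times U .
\end{equation}

\begin{lemma}\label{lem:flat}
Let $sp>n$, let $U$ be a ball, $v\in W^{s,p}(U)$, and let $A\subset\R$ be measurable. Suppose that $[T_{A\cap I}v]^p_{W^{s,p}(U)}\le H|A\cap I|$ for every bounded interval $I$. Then $|DT_Av|\le CH^{1/(p-1)}\rho^{\gamma_*}$ on $U\times U$.
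\end{lemma}

\begin{proof}
Fix $x,y\in U$, and let $I$ be the interval with endpoints $v(x)$ and $v(y)$. At the pair $(x,y)$ we have $|DT_Av|=|DT_{A\cap I}v|=|A\cap I|$. Applying \eqref{eq:morrey} to the continuous function $T_{A\cap I}v$ gives $|A\cap I|^p\le CH\rho^{sp-n}|A\cap I|$, which is the claim.
\end{proof}

\subsection{Mollification}

Fix $0\le\psi\in C_c^\infty(\{1/2<|z|<3/4\})$ with $\int\psi=1$, and let $\psi_r:=r^{-n}\psi(\cdot/r)$. For $v\in L^1(B)$, extended by zero, put $v_r:=v*\psi_r$. For $x\in B_{3R}$ and $0<r\le R$, let $\mathcal A_r(x):=\{z:r/4<|z-x|\le r\}\subset B$ and
\[
\omega_r(x):=\frac1{|\mathcal A_r(x)|}\int_{\mathcal A_r(x)}|v(x)-v(z)|\dd z,\qquad W_r(x):=\int_{\mathcal A_r(x)}P(x,z,v)\dd z .
\]
If $\rho\le r/4$, then $\psi_r(x-\cdot)$ and $\psi_r(y-\cdot)$ are supported in $\mathcal A_r(x)$. Their difference has mean zero and is bounded by $C\rho r^{-n-1}$. Hence
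\begin{equation}\label{eq:moll}
|v(x)-v_r(x)|\le C\omega_r(x),\qquad\text{and}\qquad|Dv_r|\le C\frac\rho r\,\omega_r(x)\quad\text{if }\rho\le r/4 .
\end{equation}
Define
\[
\beta:=\min\{sp/2,\ tq,\ (1-s)p,\ (1-t)q\},\qquad\kappa_\gamma:=\min\{sp/2,\ sp+\alpha+(q-p)\gamma-tq\}.
\]
Thus \eqref{A3} says that $\kappa_{\gamma_*}\ge0$. The next lemma is the only place where \eqref{A2} enters.

\begin{lemma}\label{lem:scale}
Let $\gamma\ge0$ satisfy $\kappa:=\kappa_\gamma\ge0$, and suppose that $|Dv|\le K\rho^\gamma$ on $\cB$ for some $K>0$. Let $0<r\le R$ and $N:=1+K^{q-p}r^\kappa$. Then for $x\in B_{3R}$ and $y\in B\setminus\{x\}$,
\begin{equation}\label{eq:scale}
\Phi\big(\min\{1,\rho/r\}\,\omega_r(x)\big)\le CN\min\{\rho/r,\,r/\rho\}^\beta\,W_r(x).
\end{equation}
Consequently,
\begin{equation}\label{eq:scaleint}
\int_B\Phi\big(\min\{1,\rho/r\}\,\omega_r(x)\big)\frac{\mathrm dy}{\rho^n}\le CN\,W_r(x).
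\end{equation}
\end{lemma}

\begin{proof}
Write $\omega:=\omega_r(x)$ and $a_0:=\inf_{z\in\mathcal A_r(x)}a(x,z)$. Jensen's inequality and \eqref{A2} give
\[
\frac{\omega^p}{r^{sp}}+a_0\frac{\omega^q}{r^{tq}}\le CW_r(x),\qquad a(x,y)\le M\big(a_0+2\max\{\rho,r\}^\alpha\big).
\]
If $r\le h\le1$, then $\omega\le Kr^\gamma\le Kh^\gamma$. Using both upper bounds in the definition of $\kappa$,
\begin{equation}\label{eq:trade}
h^{\alpha-tq}\omega^q\le K^{q-p}h^{\kappa-sp}\omega^p=K^{q-p}r^\kappa\Big(\frac rh\Big)^{sp-\kappa}\frac{\omega^p}{r^{sp}}\le CN\Big(\frac rh\Big)^{sp/2}W_r(x).
\end{equation}
For $\rho\le r$, the left-hand side of \eqref{eq:scale} is at most
\[
\Big(\frac\rho r\Big)^{(1-s)p}\frac{\omega^p}{r^{sp}}+M\Big(\frac\rho r\Big)^{(1-t)q}\Big(a_0\frac{\omega^q}{r^{tq}}+2r^{\alpha-tq}\omega^q\Big),
\]
and we apply \eqref{eq:trade} with $h=r$. For $\rho>r$ it is at most
\[
\Big(\frac r\rho\Big)^{sp}\frac{\omega^p}{r^{sp}}+M\Big(\frac r\rho\Big)^{tq}a_0\frac{\omega^q}{r^{tq}}+2M\rho^{\alpha-tq}\omega^q,
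\]
and we apply \eqref{eq:trade} with $h=\rho$. This proves \eqref{eq:scale}. Integration in polar coordinates gives \eqref{eq:scaleint}.
\end{proof}

\subsection{Admissible Test Functions}

\begin{theorem}\label{thm:test}
Let $w\in L^\nu(B)$ have compact support in $B_{3R}$ and satisfy $E(w)<\infty$. Then there are $\varphi_i\in C_c^\infty(B_{3R})$ with $E(w-\varphi_i)+\|w-\varphi_i\|_{L^\nu(B)}\to0$. Moreover, \eqref{eq:local} holds with $\varphi=w$.
\end{theorem}

\begin{proof}
Suppose first that $|Dw|\le K\rho^{\gamma_*}$ on $\cB$. Let $r<\min\{R,\operatorname{dist}(\operatorname{supp}w,\partial B_{3R})\}$. Then $w_r\in C_c^\infty(B_{3R})$, and $w_r\to w$ in $L^\nu$ as $r\to0$. Form $\omega_r$ from $w$, and set $\omega_r:=0$ on $B\setminus B_{3R}$. Then \eqref{eq:moll} holds for all $x\in B$, so that on $\cB$
\[
|D(w-w_r)|\le|Dw|\,\mathbf 1_{\{\rho\le r/4\}}+C\min\{1,\rho/r\}\big(\omega_r(x)+\omega_r(y)\big).
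\]
By symmetry and \eqref{eq:scaleint} with $\gamma=\gamma_*$,
\[
E(w-w_r)\le C(1+K^{q-p})\int_{\cB\cap\{\rho\le r\}}\Phi(Dw)\dd\mu\longrightarrow0\qquad\text{as }r\to0 .
\]

For general $w$ it suffices to find increasing sets $A_i$, whose union has full measure in $\R$, such that $|DT_{A_i}w|\le K_i\rho^{\gamma_*}$ for some constants $K_i$. Indeed, $T_{A_i}w$ vanishes wherever $w$ does, so the first step applies to it. Also $w-T_{A_i}w=T_{\R\setminus A_i}w\to0$ pointwise, and so $E(w-T_{A_i}w)+\|w-T_{A_i}w\|_{L^\nu}\to0$ by dominated convergence.

If $sp\le n$, then $\gamma_*=0$ and we take $A_i=(-i,i)$. If $sp>n$, define
\[
G(\lambda):=2\int_{\cB\cap\{w(y)<\lambda<w(x)\}}\frac{|Dw|^{p-1}}{\rho^{sp}}\dd\mu .
\]
By Tonelli's theorem, for each measurable $A\subset\R$,
\[
[T_Aw]^p_{W^{s,p}(B)}\le\int_{\cB}\frac{|Dw|^{p-1}|DT_Aw|}{\rho^{sp}}\dd\mu=\int_AG\dd\lambda .
\]
The equality with $A=\R$ shows that $G\in L^1(\R)$. The sets $A_i:=\{G\le i\}$ therefore exhaust $\R$ up to a null set, and Lemma \ref{lem:flat} applies to $A_i$ with $H=i$. This proves the approximation.

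Finally, by \eqref{eq:young},
\[
\Big|\int_{\cB}b\,\phi(Du)D(w-\varphi_i)\dd\mu\Big|\le M\delta E(u)+M\delta^{1-q}E(w-\varphi_i).
\]
Let $i\to\infty$ and then $\delta\to0$. Since $g\in L^{\nu'}(B_{3R})$, we can pass to the limit in \eqref{eq:local}.
\end{proof}

\section{The Caccioppoli Inequality}\label{sec:cacc}

The right-hand side of the following estimate is linear in the truncation. The estimate is needed only if $sp>n$ or if $u$ is unbounded.

\begin{theorem}\label{thm:cacc}
There is a constant $C_*$ such that, for every measurable $A\subset\R$,
\[
\int_{B_{2R}\times B_{2R}}\Phi(DT_Au)\dd\mu\le C_*\|T_Au\|_{L^\nu(B)} .
\]
\end{theorem}

\begin{proof}
Put $w:=T_Au$ and $\lambda:=\|w\|_{L^\nu(B)}$. We may assume $\lambda>0$. Take $\eta\in C_c^\infty(B_{3R})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2R}$ and $|\nabla\eta|\le2/R$. Then $D(\eta w)=\eta(x)Dw+w(y)D\eta$. Since $s,t<1$ and $p\le q\le\nu$,
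\[
\int_{\cB}\Phi\Big(\frac{w(y)D\eta}\lambda\Big)\dd\mu\le CR^{-q}\int_B\Big(\Big|\frac w\lambda\Big|^p+\Big|\frac w\lambda\Big|^q\Big)\dd y\le CR^{-q}.
\]
In particular $E(\eta w)<\infty$, and Theorem \ref{thm:test} allows us to test \eqref{eq:local} with $\eta w$. Since $Dw$ lies between $0$ and $Du$, we have $\phi(Du)Dw\ge\Phi(Dw)$. Using \eqref{eq:young} with $\delta=1$,
\begin{align*}
\frac1M\int_{\cB}\eta(x)\Phi(Dw)\dd\mu
&\le M\lambda\int_{\cB}|\phi(Du)|\,\Big|\frac{w(y)D\eta}\lambda\Big|\dd\mu+\lambda\|g\|_{L^{\nu'}(B_{3R})}\\
&\le\lambda\big(ME(u)+CR^{-q}+\|g\|_{L^{\nu'}(B_{3R})}\big).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:cacc}
\textup{(i)} If $sp>n$, then $u\in C^{0,\gamma_*}_{\loc}(\Omega)$.

\textup{(ii)} In case \textup{(b)}, with $\sigma:=m/\nu-1>0$, we have $E(u-T_{(-\lambda,\lambda)}u)\le C_*\lambda^{-\sigma}$ for all $\lambda>0$.
\end{corollary}

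\begin{proof}
Apply Theorem \ref{thm:cacc} with $2B$ in place of $B$. For a bounded interval $I$ we have $|T_Iu|\le|I|$, and so $[T_Iu]^p_{W^{s,p}(B)}\le C_*|I|$. Lemma \ref{lem:flat} with $A=\R$ gives (i). For (ii), take $A=\R\setminus(-\lambda,\lambda)$ and use $|T_Au|^\nu\le\lambda^{\nu-m}|u|^m$.
\end{proof}

\section{A Reverse Inequality Between Scales}\label{sec:reverse}

\subsection{The Energy at a Given Scale}

Let $r_j:=4^{-j}R$ and $B^j:=B_{R+r_j}$. The balls $B^j$ decrease with $j$, and $B_R\subset B^j\subset B_{2R}$. Define
\[
S_0:=\cB\cap\{\rho>r_1\},\qquad S_j:=\{(x,y):x\in B^j,\ r_{j+1}<\rho\le r_j\}\quad(j\ge1),
\]
and
\[
e_j:=\int_{S_j}\Phi(Du)\dd\mu .
\]
The sets $S_j$ are disjoint subsets of $\cB$, so $\sum_je_j\le E(u)$. Because the balls decrease,
\begin{equation}\label{eq:shells}
\bigcup_{i>j}S_i\subset(B^{j+1}\times B)\cap\{\rho\le r_{j+1}\},\qquad(B^j\times B)\cap\{\rho>r_{j+1}\}\subset\bigcup_{i\le j}S_i .
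\end{equation}

\subsection{The Reverse Inequality}

The function $v$ below will be $u$ itself in case (a), and a truncation of $u$ in case (b).

\begin{proposition}\label{prop:reverse}
Let $j\ge1$, $r:=r_j$ and $\theta_0:=4^{-\beta/q}$. Let $v$ and $N$ be as in Lemma \ref{lem:scale}, with $E(v)<\infty$. Then
\begin{equation}\label{eq:reverse}
\sum_{i>j}e_i\le CN\Big(\sum_{i=0}^j\theta_0^{j-i}e_i+E(u-v)\Big)+C\|g\|_{L^{\nu'}(B_{3R})}\|v-v_r\|_{L^\nu(B_{2R})} .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eta\in C_c^\infty(B_{R+r/2})$ with $0\le\eta\le1$, $\eta=1$ on $B^{j+1}=B_{R+r/4}$, and $|\nabla\eta|\le8/r$. Put $\varphi:=\eta^q(v-v_r)$. The function $v$ is bounded with finite energy, $v_r$ is smooth, and $\eta^q$ is Lipschitz. So $\varphi$ is admissible by Theorem \ref{thm:test}. Let $\mathrm I$ and $\mathrm{II}$ be the integrals of $b\,\phi(Du)D\varphi\dd\mu$ over $\cB\cap\{\rho\le r/4\}$ and $\cB\cap\{\rho>r/4\}$, respectively. Then
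\begin{equation}\label{eq:tested}
\mathrm I\le|\mathrm{II}|+\|g\|_{L^{\nu'}(B_{3R})}\|v-v_r\|_{L^\nu(B_{2R})} .
\end{equation}
With $\omega_r$ and $W_r$ formed from $v$, we also have
\begin{equation}\label{eq:W}
\int_{B^j}W_r\dd x=\int_{S_j}\Phi(Dv)\dd\mu\le C\big(e_j+E(u-v)\big).
\end{equation}

\noindent\textbf{Estimate of $\mathrm I$.} Let $\rho\le r/4$ and $\bar\eta:=\max\{\eta(x),\eta(y)\}$. If $\bar\eta=0$, then $D\varphi=0$. Otherwise both $x$ and $y$ lie in $B^j$. When $\bar\eta=\eta(y)$, we write
\[
D\varphi=\bar\eta^q\big(Du-D(u-v)-Dv_r\big)+(v-v_r)(x)\,D(\eta^q),
\]
and note that $|D(\eta^q)|\le8q\,\bar\eta^{q-1}\rho/r$. When $\bar\eta=\eta(x)$, we exchange the roles of $x$ and $y$. In both cases \eqref{eq:moll} gives
\[
|D\varphi-\bar\eta^qDu|\le\bar\eta^{q-1}\zeta,\qquad\zeta:=|D(u-v)|+C\frac\rho r\big(\omega_r(x)+\omega_r(y)\big).
\]
By \eqref{eq:young} with $\delta=\bar\eta/2$,
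\[
\phi(Du)D\varphi\ge\tfrac12\bar\eta^q\Phi(Du)-2^{q-1}\Phi(\zeta).
\]
Multiply by $b$ and integrate over $\{\rho\le r/4,\ \bar\eta>0\}\subset B^j\times B^j$. By \eqref{eq:shells}, this set contains every $S_i$ with $i>j$, and $\bar\eta=1$ on those sets. The integral of $\Phi(\zeta)$ is bounded by means of symmetry, \eqref{eq:scaleint} and \eqref{eq:W}. We obtain
\begin{equation}\label{eq:I}
\mathrm I\ge\frac1{2M}\sum_{i>j}e_i-CN\big(e_j+E(u-v)\big).
\end{equation}

\noindent\textbf{Estimate of $\mathrm{II}$.} Let $Z:=(B^j\times B)\cap\{\rho>r/4\}$. From $|D\varphi|\le|\varphi(x)|+|\varphi(y)|$, symmetry and \eqref{eq:moll},
\[
|\mathrm{II}|\le C\int_Z|\phi(Du)|\,\omega_r(x)\dd\mu .
\]
On $Z$ we apply \eqref{eq:young} with the variable parameter $\delta:=(r/(4\rho))^{\beta/q}<1$. There $\min\{1,\rho/r\}\ge1/4$, so \eqref{eq:scale} gives $\Phi(\omega_r(x))\le CN\delta^qW_r(x)$. Hence
\[
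|\phi(Du)|\,\omega_r(x)\le\delta\,\Phi(Du)+CN\delta\,W_r(x).
\]
For $i\le j$ we have $\rho>r_{i+1}$ on $S_i$, and so $\delta\le\theta_0^{j-i}$ there. Furthermore $\int_{\{\rho>r/4\}}\delta\rho^{-n}\dd y\le C$. Thus \eqref{eq:shells} and \eqref{eq:W} yield
\begin{equation}\label{eq:II}
|\mathrm{II}|\le C\sum_{i=0}^j\theta_0^{j-i}e_i+CN\big(e_j+E(u-v)\big).
\end{equation}
Inserting \eqref{eq:I} and \eqref{eq:II} into \eqref{eq:tested} proves \eqref{eq:reverse}.
\end{proof}

\section{The Gehring Lemma and Self-Improvement}\label{sec:gehring}

\begin{proof}[Proof of Lemma \ref{lem:seq}]
Set $X_j:=\sum_{i>j}e_i$ and $Y_j:=\sum_{i=0}^j\theta^{j-i}e_i+F\theta^j$. Then $X_{j+1}=X_j-e_{j+1}$ and $Y_{j+1}=\theta Y_j+e_{j+1}$. For $j\ge j_0$ the hypothesis gives $X_j+Y_j\le(1+C_0)Y_j$. Therefore
\[
X_{j+1}+Y_{j+1}=X_j+Y_j-(1-\theta)Y_j\le\Theta\,(X_j+Y_j).
\]
Iterate, and note that $X_{j_0}+Y_{j_0}\le F+\sum_ie_i$.
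\end{proof}

\begin{theorem}\label{thm:decay}
There is $\epsilon>0$, with the dependence stated for $\varepsilon_0$ in Theorem \ref{thm:main}, such that whenever $B\subset\Omega'$,
\[
\int_{B_R\times B_R}\rho^{-\epsilon}\,\Phi(Du)\dd\mu<\infty .
\]
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:reverse} for each $j\ge1$, with $r=r_j$ and the following choices.

In case (a), take $v=u$ and $\gamma=\gamma_*$. For a suitable representative, $|Du|\le K\rho^{\gamma_*}$ on $\Omega'\times\Omega'$ with some finite $K>0$. This follows from local boundedness if $sp\le n$, and from Corollary \ref{cor:cacc}(i) if $sp>n$. If \eqref{A3} is strict, then $\kappa>0$, and $N\le N_0:=2$ for all large $j$. If \eqref{A3} is an equality, then $N=N_0:=1+K^{q-p}$ for all $j$.

In case (b), take $\gamma=0$, so that $\kappa=\kappa_0>0$. Let $v=T_{(-\lambda,\lambda)}u$ with $\lambda=r^{-\kappa/q}$, and $K=2\lambda$. Then $N=1+2^{q-p}r^{\kappa p/q}\le N_0:=2$ for all large $j$. Corollary \ref{cor:cacc}(ii) gives $E(u-v)\le C_*r^{\kappa\sigma/q}$.

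In both cases $|v|\le|u|$ and $|Dv|\le|Du|$. By \eqref{eq:moll} and Jensen's inequality,
\[
\|v-v_r\|_{L^p(B_{2R})}\le Cr^sE(u)^{1/p},\qquad\|v-v_r\|_{L^m(B_{2R})}\le2\|u\|_{L^m(B)} .
\]
Since $p\le\nu<m$, there is $\vartheta\in(0,1]$ with $1/\nu=\vartheta/p+(1-\vartheta)/m$. H\"older's inequality gives
\begin{equation}\label{eq:datum}
\|v-v_r\|_{L^\nu(B_{2R})}\le Cr^{s\vartheta}E(u)^{\vartheta/p}\|u\|_{L^m(B)}^{1-\vartheta}.
\end{equation}
Let $\theta<1$ be the largest of $\theta_0$, $4^{-s\vartheta}$ and, in case (b), $4^{-\kappa\sigma/q}$. It depends only on $\data$. For all $j$ from some $j_0$ on, \eqref{eq:reverse} becomes
\[
\sum_{i>j}e_i\le CN_0\sum_{i=0}^j\theta^{j-i}e_i+C_*\theta^j .
\]
By Lemma \ref{lem:seq}, $e_j\le C_*\Theta^j$ for all $j\ge0$, where $\Theta<1$ depends only on $\data$ and $N_0$. Define $\epsilon$ by $4^\epsilon=\Theta^{-1/2}$. The sets $S_j$ cover $B_R\times B_R$ up to the diagonal, and $\rho>r_{j+1}$ on $S_j$. So the integral in the statement is at most $\sum_jr_{j+1}^{-\epsilon}e_j\le C_*\sum_j\Theta^{j/2}<\infty$.
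\end{proof}

\begin{remark}
The proof is quantitative. In case (a) one may always take $j_0=1$ and $N_0=1+K^{q-p}$. Keeping track of \eqref{eq:datum} then gives, with $\epsilon$ and $C'$ depending only on $\data$ and $K$,
\[
\int_{B_R\times B_R}\Big(\frac R\rho\Big)^{\epsilon}\Phi(Du)\dd\mu\le C'E(u)+C'\|g\|_{L^{\nu'}(B_{3R})}\big(R^{sp}E(u)\big)^{1/\nu}\|u\|_{L^\infty(B)}^{1-p/\nu}.
\]
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Let $B\subset\Omega'$ be as above. Put $\sigma:=1$ in case (a), and $\sigma:=m/\nu-1$ in case (b). We claim that
\begin{equation}\label{eq:large}
\int_{\cB}(1+|Du|)^{\sigma/2}\,\Phi(Du)\dd\mu<\infty .
\end{equation}
This is clear in case (a). In case (b) we have $|Du|\le2|D(u-T_{(-\lambda,\lambda)}u)|$ on $\{|Du|>4\lambda\}$. By Corollary \ref{cor:cacc}(ii), the integral of $\Phi(Du)\dd\mu$ over this part of $\cB$ is at most $C_*\lambda^{-\sigma}$. Summing over dyadic values of $\lambda$ proves \eqref{eq:large}.

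Now let
\[
0<\tau<\varepsilon_0:=\min\Big\{\frac\epsilon{2(n+q)},\ \frac\sigma{4q},\ \frac{(1-s)p}n\Big\},
\]
and write $P=P(x,y,u)$. On $\cB$ we have $P\le C(1+|Du|)^q\rho^{-n-q}$, and hence
\[
P^{1+\tau}\le CP\,\big((1+|Du|)^{2q\tau}+\rho^{-2(n+q)\tau}\big).
\]
Since $P\dd x\dd y=\Phi(Du)\dd\mu$, Theorem \ref{thm:decay} and \eqref{eq:large} show that $P\in L^{1+\tau}(B_R\times B_R)$. Such sets cover the diagonal of $\Omega'\times\Omega'$. On compact sets away from the diagonal, $P$ is bounded by a multiple of $1+|u(x)|^q+|u(y)|^q$, and $q(1+\tau)\le m$. Therefore $P\in L^{1+\tau}_{\loc}(\Omega'\times\Omega')$.

Finally, set $\tilde p:=p(1+\tau)\le m$ and $\tilde s:=s+n\tau/\tilde p<1$. Then $(n+sp)(1+\tau)=n+\tilde s\tilde p$, so that $|Du|^{\tilde p}\rho^{-n-\tilde s\tilde p}\le P^{1+\tau}$. Thus $u\in W^{\tilde s,\tilde p}_{\loc}(\Omega')$.
\end{proof}

\section{Sharpness of the Exponent Condition}\label{sec:sharp}

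As in \cite{Zh,FMM,BDS1,BDS2,Ba}, we build a competitor on which the second phase vanishes, and then make that phase so strong that the minimizer inherits the roughness of the competitor. The geometry here is a hierarchical series--parallel network of balls, which treats $sp<n$, $sp=n$ and $sp>n$ at once. The notation fixed in Sections \ref{sec:prelim}--\ref{sec:gehring} for balls, radii and constants is no longer in force.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\alpha=0$, replace it by a small positive number for which \eqref{A3} still fails. So we may assume $\alpha>0$.

\smallskip
\noindent\textbf{Step 1: Parameters.} Choose $\gamma\in(\gamma_*,s)$ so close to $\gamma_*$ that
\[
\delta:=tq-sp-\alpha-(q-p)\gamma>0,
\]
and put $d:=n-(s-\gamma)p$. Then $d<n$ and $d-\gamma=n-sp+(p-1)\gamma>0$. Take an integer $J$ so large that $L:=J^{1/\gamma}$ has two properties: $L^{d-\gamma}\ge2\cdot4^p$, and an open ball of radius $1/4$ contains at least $2L^d$ disjoint closed balls of radius $1/L$. Let $r_k:=L^{-k}$, so that $J^{-k}=r_k^\gamma$. Below, $c$ and $C$ depend only on the parameters fixed so far.

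The numbers $z_k:=L^{k(d-\gamma)}(k+1)^{-2p}$ satisfy $z_0=1$ and $2z_k\le z_{k+1}\le L^{d-\gamma}z_k$. Define integers by
\[
\Pi_0:=1,\qquad\pi_k:=\lceil z_{k+1}/\Pi_k\rceil,\qquad\Pi_{k+1}:=\pi_k\Pi_k .
\]
By induction $z_k\le\Pi_k\le2z_k$. Hence $J\pi_k\le2L^d$, and $N_k:=J^k\Pi_k$ satisfies
\begin{equation}\label{eq:count}
(k+1)^{-2p}\le N_kr_k^d\le2(k+1)^{-2p}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The network and the coefficient.} Let $Q_0$ be the unit ball, $\cQ_0:=\{Q_0\}$ and $\Omega:=\frac14Q_0$. Suppose that the family $\cQ_k$ of balls of radius $r_k$ has been defined. For each $Q\in\cQ_k$ choose disjoint balls
\[
Q_{ij}\Subset\tfrac14Q,\qquad1\le i\le J,\quad1\le j\le\pi_k,
\]
of radius $r_{k+1}$. We call them the children of $Q$, and all these children form $\cQ_{k+1}$. Then $\#\cQ_k=N_k$.

Fix a unit vector $\mathbf e$. To $Q=B_{r_k}(x_Q)\in\cQ_k$ attach the two \emph{terminals} $Q^\pm:=B_{r_k/16}(x_Q\pm r_k\mathbf e/2)$. The balls $4Q^+$ and $4Q^-$ are disjoint and lie in $\frac34Q\setminus\frac14Q$. It follows that the balls $4V$, with $V$ ranging over the terminals of all generations, are pairwise disjoint. For $Q\in\cQ_k$ and $1\le j\le\pi_k$, the $j$th \emph{chain} of $Q$ consists of the $J+1$ \emph{links}
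\[
(Q^-,Q_{1j}^-),\qquad(Q_{ij}^+,Q_{i+1,j}^-)\quad(1\le i<J),\qquad(Q_{Jj}^+,Q^+).
\]
Let $\Gamma_k$ be the set of all links in the chains of the balls of $\cQ_k$. Then $\#\Gamma_k\le CN_k$.

For a terminal $V$ let $h_V(x):=\operatorname{dist}(x,\R^n\setminus2V)$. Set
\[
h(x,y):=\sup\min\{h_V(x),h_{V'}(y)\},\qquad a:=\Lambda h^\alpha,
\]
where the supremum runs over all pairs such that $(V,V')$ or $(V',V)$ is a link. The constant $\Lambda\ge1$ will be chosen in Step 4. The function $h$ is bounded, symmetric and $1$-Lipschitz. It vanishes on the diagonal, because $2V\cap2V'=\emptyset$. Thus $a\le\Lambda|x-y|^\alpha$, so \eqref{A1} and \eqref{A2} hold, and $a\in C^{0,\alpha}(\R^{2n})$ if $\alpha\le1$. Moreover,
\begin{equation}\label{eq:alower}
a\ge c\Lambda r_k^\alpha\quad\text{on }V\times V'\qquad\text{for every }(V,V')\in\Gamma_k .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The competitor.} Assign numbers to the balls by $\lambda(Q_0):=0$ and
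\[
\lambda(Q_{ij}):=\lambda(Q)+(i-1)J^{-k-1}\qquad\text{for }Q\in\cQ_k .
\]
For $Q\in\cQ_k$ take cutoff functions $\chi_Q$ and $\chi_Q^+$, with values in $[0,1]$ and Lipschitz constants at most $C/r_k$. We require $\chi_Q=1$ on $\frac34Q$ and $\chi_Q=0$ outside $Q$, while $\chi_Q^+=1$ on $2Q^+$ and $\chi_Q^+=0$ outside $4Q^+$. Let $\hat Q$ be the parent of $Q$, with $\hat Q_0:=Q_0$, and define
\[
w_k:=\sum_{Q\in\cQ_k}\Big(\big(\lambda(Q)-\lambda(\hat Q)\big)\chi_Q+J^{-k}\chi_Q^+\Big),\qquad w:=\sum_{k\ge0}w_k .
\]
We have $|w_k|\le Cr_k^\gamma$ and $|Dw_k|\le Cr_k^\gamma\min\{1,\rho/r_k\}$, and the support of $w_k$ has measure at most $CN_kr_k^n$. By \eqref{eq:count},
\[
[w_k]^p_{W^{s,p}(\R^n)}\le CN_kr_k^{n+\gamma p-sp}=CN_kr_k^d\le C(k+1)^{-2p}.
\]
Hence $w\in W^{s,p}(\R^n)\cap L^\infty(\R^n)$, and $w$ does not depend on $\Lambda$.

Let $Q\in\cQ_k$. On $2Q^\pm$ only $Q$ and its ancestors contribute to $w$, and the sum telescopes:
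\[
w=\lambda(Q)\ \text{ on }2Q^-,\qquad w=\lambda(Q)+J^{-k}\ \text{ on }2Q^+ .
\]
So for every link $(V,V')$ the function $w$ is constant on $2V\cup2V'$. Consequently $a\,|Dw|^q\equiv0$.

\smallskip
\noindent\textbf{Step 4: The minimizer.} Minimize
\[
\mathcal F(v):=\int_{\R^{2n}}\Big(\frac1p\frac{|Dv|^p}{\rho^{sp}}+\frac aq\frac{|Dv|^q}{\rho^{tq}}\Big)\dd\mu
\]
among $v\in W^{s,p}(\R^n)$ with $v=w$ outside $\Omega$. A minimizing sequence is supported in $\overline{Q_0}$ and bounded in $W^{s,p}(\R^n)$. By the compactness of the embedding $W^{s,p}(\Omega)\subset L^p(\Omega)$ \cite[Theorem 7.1]{DPV} and Fatou's lemma, a minimizer $u$ exists. Truncation at $\pm\|w\|_{L^\infty}$ does not increase $\mathcal F$, so we may take $u$ bounded. Functions in $C_c^\infty(\Omega)$ have finite energy, so the first variation shows that $u$ is a weak solution of $\cL u=0$ in $\Omega$. By Step 3,
\begin{equation}\label{eq:Fbound}
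\mathcal F(u)\le\mathcal F(w)\le C,\qquad\text{with $C$ independent of }\Lambda .
\end{equation}

Let $(u)_V$ denote the mean of $u$ over $V$, and put
\[
\Delta(Q):=(u)_{Q^+}-(u)_{Q^-},\qquad\Delta_k:=\frac1{\Pi_k}\sum_{Q\in\cQ_k}\Delta(Q).
\]
The terminals of $Q_0$ lie outside $\Omega$, so $\Delta_0=1$. For each $Q$ and $j$, the difference $\Delta(Q)-\sum_i\Delta(Q_{ij})$ is the sum of $(u)_{V'}-(u)_V$ over the links $(V,V')$ of the $j$th chain of $Q$. Summing over $j$ and $Q\in\cQ_k$, and dividing by $\Pi_{k+1}=\pi_k\Pi_k$, we get
\[
|\Delta_k-\Delta_{k+1}|\le\frac1{\Pi_{k+1}}\sum_{(V,V')\in\Gamma_k}|(u)_V-(u)_{V'}| .
\]
The sets $V\times V'$ with $(V,V')\in\Gamma_k$ are disjoint and have measure at least $cr_k^{2n}$, and $\rho\le2r_k$ on each of them. Jensen's inequality, \eqref{eq:alower} and \eqref{eq:Fbound} therefore give
\[
\Lambda\,r_k^{n+\alpha-tq}\sum_{(V,V')\in\Gamma_k}|(u)_V-(u)_{V'}|^q\le C .
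\]
Now use H\"older's inequality, the bound $N_k/\Pi_{k+1}\le r_k^{-\gamma}$, \eqref{eq:count}, and the identity $tq-\alpha-n+d-\gamma q=\delta$. This yields
\[
|\Delta_k-\Delta_{k+1}|\le Cr_k^{-\gamma}\Big(\frac{r_k^{tq-\alpha-n}}{\Lambda N_k}\Big)^{1/q}\le C\Lambda^{-1/q}(k+1)^{2p/q}\,r_k^{\delta/q}.
\]
The right-hand side is summable in $k$, because $\delta>0$. Fix $\Lambda$ so large that its sum is at most $1/2$. Then $\Delta_k\ge1/2$ for all $k$, that is,
\begin{equation}\label{eq:drop}
\frac1{N_k}\sum_{Q\in\cQ_k}\Delta(Q)\ge\frac12r_k^\gamma .
\end{equation}

\smallskip
\noindent\textbf{Step 5: Failure of higher regularity.} The balls of all generations $k\ge1$ lie in one ball $U\Subset\Omega$. For $k\ge1$, restrict the Gagliardo integral to the disjoint sets $Q^+\times Q^-$ with $Q\in\cQ_k$. By Jensen's inequality, \eqref{eq:drop} and \eqref{eq:count},
\[
[u]^{\tilde p}_{W^{\tilde s,\tilde p}(U)}\ge\tilde c\,r_k^{n-\tilde s\tilde p}\sum_{Q\in\cQ_k}|\Delta(Q)|^{\tilde p}
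\ge2^{-\tilde p}\,\tilde c\,(k+1)^{-2p}\,r_k^{(s-\gamma)p-(\tilde s-\gamma)\tilde p},
\]
with $\tilde c>0$ independent of $k$. Since $\gamma<s$, the last exponent is negative whenever $\tilde s\ge s$, $\tilde p\ge p$ and $(\tilde s,\tilde p)\ne(s,p)$. Letting $k\to\infty$ shows that $u\notin W^{\tilde s,\tilde p}(U)$. The assertion about $P$ follows from the last paragraph of the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
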